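\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\title{A Smuon Can Be the Zee Boson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a slepton of the minimal supersymmetric standard model can be
the Zee boson of a realistic neutrino mass model. The three R-parity
violating couplings proposed for this purpose by Cheung and Kong cannot give
the observed mixing with a normal mass ordering. A different set of three,
$\{\lambda_{132},\lambda_{232},\mu_2\}$, can. The right-handed smuon is then
the Zee boson, its Zee diagram generates all the flavor mixing, and a
selection rule protects two zeros of the mass matrix. We give the conditions
for a fit in closed form and exhibit a solution far from the laboratory
bounds. It reproduces the current central values of both mass splittings and
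all three angles, and predicts $\cos\delta\simeq-0.74$,
$\sum m_\nu\simeq67$~meV, and smuon branching ratios of $9\%$, $41\%$ and
$50\%$ into $e\nu$, $\mu\nu$ and $\tau\nu$. With flavor-diagonal soft terms,
no model with fewer than three couplings can fit the data.
\end{abstract}

\section{Zee Model and the Neutrino Mass Texture}

In the Zee model~\cite{zee}, a charged singlet scalar couples
antisymmetrically to two lepton doublets and mixes with a charged Higgs
boson. Majorana neutrino masses then arise at one loop. If only one Higgs
doublet couples to leptons, the mass matrix $m$ has a vanishing diagonal.
That pattern has long been excluded~\cite{excl}. A successful model must
therefore supply diagonal entries, although it may still leave all the
mixing to the Zee diagram.

We compare with the NuFIT~7.0 analysis~\cite{nufit} (variant ATM-IC23). Its
best fit has normal ordering, with
\begin{equation}\label{data}
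\begin{gathered}
s_{12}^2=0.3039\,,\qquad s_{13}^2=0.02240\,,\qquad
s_{23}^2=0.480^{+0.076}_{-0.015}\,,\qquad
\delta=(207^{+24}_{-38})^\circ\,,\\
\Delta m^2_{21}=7.451\times10^{-5}\,{\rm eV}^2\,,\qquad
\Delta m^2_{31}=2.514\times10^{-3}\,{\rm eV}^2\,.
\end{gathered}
\end{equation}
Here $s_{ab}=\sin\theta_{ab}$ and $c_{ab}=\cos\theta_{ab}$, and
$m=U^*{\rm diag}(m_1,m_2,m_3)\,U^\dagger$ with $U$ in the standard
parametrization. Our target is the texture
\begin{equation}\label{A1}
m=\begin{pmatrix}0&0&m_{e\tau}\\ 0&m_{\mu\mu}&m_{\mu\tau}\\
m_{e\tau}&m_{\mu\tau}&m_{\tau\tau}\end{pmatrix},
\end{equation}
called $A_1$ by Frampton, Glashow and Marfatia~\cite{fgm}. The
phenomenology of such two-zero textures is well
known~\cite{fgm,xing,kmno}. We collect what is needed in a form that can
be checked by hand.

Suppose that the only nonzero entry in column $j$ of $m$ is $m_{ij}$.
Column $j$ of the identity $U^Tm={\rm diag}(m_a)\,U^\dagger$ then reads
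$m_{ij}U_{ia}=m_aU^*_{ja}$, so that
\begin{equation}\label{column}
m_a\,|U_{ja}|=|m_{ij}|\,|U_{ia}|\,,\qquad a=1,2,3\,.
\end{equation}
Conversely, if Eq.~(\ref{column}) holds, the phases of the columns of $U$
can be chosen to produce the two zeros. The texture (\ref{A1}) is thus
equivalent to $m_a^2=|m_{e\tau}|^2\rho_a$, with
$\rho_a=|U_{\tau a}/U_{ea}|^2$. With $J=s_{12}c_{12}s_{23}c_{23}s_{13}$,
\begin{equation}
\begin{split}
c_{13}^2(\rho_2-\rho_1)&=
\frac{s_{23}^2\cos2\theta_{12}+2J\cos\delta}{s_{12}^2c_{12}^2}\,,\\
c_{13}^2(\rho_3-\rho_1)&=\frac{c_{23}^2\cos2\theta_{13}}{s_{13}^2}
-\frac{s_{12}^2s_{23}^2-2J\cos\delta}{c_{12}^2}\,.
\end{split}
\end{equation}
The ratio of these must equal $\Delta m^2_{21}/\Delta m^2_{31}$, which is a
linear equation for $\cos\delta$. At the central values of $\theta_{12}$,
$\theta_{13}$ and the splittings, it gives
\begin{equation}\label{sumrule}
\cos\delta=1.960\cot\theta_{23}-2.895\tan\theta_{23}\,.
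\end{equation}

For $s_{23}^2=0.480$ we get $\cos\delta=-0.74$. The solution
$\delta=222^\circ$ lies inside the $1\sigma$ range in Eq.~(\ref{data}). At
this point $\rho_a=(0.3012,\,0.9649,\,22.69)$ and
$m_a=(5.8,\,10.4,\,50.5)$~meV. Take $m_{e\tau}>0$ and put
$h=m^\dagger m=U{\rm diag}(m_a^2)\,U^\dagger$. In units of meV$^2$,
\begin{equation}
\begin{gathered}
m_{e\tau}^2=112.3\,,\qquad
m_{e\tau}m_{\mu\tau}=h_{e\mu}=-165.0+171.4\,i\,,\\
m_{e\tau}m_{\tau\tau}=h_{e\tau}=-220.6+178.4\,i\,,\qquad
m_{\mu\mu}^*m_{\mu\tau}+m_{\mu\tau}^*m_{\tau\tau}=h_{\mu\tau}=1202.4-3.4\,i\,.
\end{gathered}
\end{equation}
Solving these in turn, we obtain
\begin{equation}\label{target}
\begin{gathered}
\big(|m_{e\tau}|,\,|m_{\mu\tau}|,\,|m_{\mu\mu}|,\,|m_{\tau\tau}|\big)
=(10.60,\;22.45,\;27.21,\;26.78)\ {\rm meV}\,,\\
R\equiv\frac{m_{\mu\mu}m_{\tau\tau}}{m_{\mu\tau}^2}=1.40+0.36\,i\,.
\end{gathered}
\end{equation}
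Rephasing the three flavors makes $m_{e\tau}$, $m_{\mu\tau}$ and
$m_{\mu\mu}$ positive, so $\arg R$ is the only physical phase. There is
also a CP-conserving solution of Eq.~(\ref{sumrule}), with
$\delta=180^\circ$, $s_{23}^2=0.507$ and $R=1.57$. It too lies within the
$1\sigma$ ranges in Eq.~(\ref{data}).

\section{SUSY-Zee Models with Three Couplings}

Cheung and Kong~\cite{ck} observed that the minimal supersymmetric standard
model (MSSM) without R parity contains a Zee diagram, with a right-handed
slepton as the singlet. They used the three R-parity violating (RPV)
couplings $\{\lambda_{12k},\lambda_{13k},\mu_k\}$, aimed at a matrix with a
negligible diagonal, and found the scenario only marginally feasible.

Later work took other routes. The supersymmetric Zee model of Kanemura,
Shindou and Sugiyama~\cite{kss} fits the data, but it conserves R parity
and its Zee boson is a new field. Economical RPV fits use five or six
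flavor parameters and rely on other diagrams~\cite{ak,six}. Dreiner,
K\"ohler and Nangia~\cite{dkn}, working from the one-loop catalog of
Davidson and Losada~\cite{dl}, argued that the SUSY-Zee terms are never
important when the superpartners have a common mass, and left them out of
their classification. We know of no earlier fit of present data in which a
slepton's Zee diagram generates the mixing. We obtain one by changing the
set of couplings, and by letting the two charged scalars of the Zee diagram
be lighter than the other superpartners.

\subsection*{Mass formulas}

We take the superpotential
\begin{equation}
W=y_iH_dL_iE^c_i+\tfrac12\lambda_{ijk}L_iL_jE^c_k-(\mu H_d+\mu_kL_k)H_u\,,
\end{equation}
with doublets contracted as $AB=A^1B^2-A^2B^1$. The vacuum expectation
values (VEVs) are $v_d=v\cos\beta$ and $v_u=v\sin\beta$, with $v=174$~GeV,
and $m_{\ell_i}=y_iv_d$. As in Ref.~\cite{ck}, the R-parity conserving soft
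terms are flavor diagonal and the sneutrino VEVs are rotated
away~\cite{svp}. We set the RPV soft $A$ and $B$ terms to zero. The vacuum
condition then removes the mass mixing between slepton and Higgs doublets.

Both loops that we need follow from one formula. In two-component notation,
let
\begin{equation}
-{\cal L}=a_{in}\,\nu_i\ell_n\phi^++b_{in}\,\nu_ie^c_n\chi^-
+m_{\ell_n}\ell_ne^c_n+\kappa\,\phi^+\chi^-+{\rm h.c.}
\end{equation}
One insertion of $m_{\ell_n}$ and one of $\kappa^*$ give
\[
i{\cal L}_{\rm eff}=a_{in}b_{jn}m_{\ell_n}\kappa^*\,\nu_i\nu_j
\int\!\frac{d^4p}{(2\pi)^4}\,
\frac{1}{p^2(p^2-M_\phi^2)(p^2-M_\chi^2)}\,.
\]
The integral is $-if(M_\phi^2,M_\chi^2)/16\pi^2$, where
$f(x,y)=\ln(x/y)/(x-y)$. Matching to
${\cal L}_{\rm eff}=-\frac12m_{ij}\nu_i\nu_j$ yields
\begin{equation}\label{master}
m_{ij}=\frac{\kappa^*f(M_\phi^2,M_\chi^2)}{16\pi^2}
\sum_nm_{\ell_n}\,(a_{in}b_{jn}+a_{jn}b_{in})\,.
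\end{equation}

Now fix a family $k$ and keep only $\mu_k$ and the $\lambda_{ijk}$. The
singlet is $\phi^+=\tilde e^c_k$, of mass $M_R$, and $a_{in}=\lambda_{ink}$.
The $F$ terms of $L_k$ contain
\[
\mu_k^*y_k\,(v_uh_d^-+v_dh_u^{+*})\,\tilde e^c_k
=\mu_k^*y_kv\,H^-\tilde e^c_k\,,
\]
so the singlet mixes with the physical charged Higgs boson and not with the
Goldstone boson. With $\chi^-=H^-$ and $b_{jn}=-y_j\sin\beta\,\delta_{jn}$,
Eq.~(\ref{master}) gives the SUSY-Zee term
\begin{equation}\label{zee}
m^{\rm Zee}_{ij}=\frac{f_H\tan\beta}{16\pi^2v_d}\;m_{\ell_k}
\big(m_{\ell_i}^2-m_{\ell_j}^2\big)\,\mu_k\lambda_{ijk}\,,
\qquad f_H=f(M_{H^\pm}^2,M_R^2)\,.
\end{equation}
Next take for $\chi^-$ the left-handed slepton $\tilde\ell_k$, of mass
$M_L$. Then $b_{jn}=\lambda_{jkn}$ and $\kappa=m_{\ell_k}X_k$, where
$X_k=A_k-\mu^*\tan\beta$. This gives the left-right (LR) term
\begin{equation}\label{LR}
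m^{\rm LR}_{ij}=\frac{X_k^*f_L}{8\pi^2}\;m_{\ell_k}^2\,
\lambda_{ikk}\lambda_{jkk}\,,\qquad f_L=f(M_L^2,M_R^2)\,.
\end{equation}
Finally, the light state $\nu_k$ has a component $-\mu_k/\mu$ of the
higgsino $\tilde h^0_d$. This higgsino has a mass term with the combination
$v_d(g\tilde W^0-g'\tilde B)/\sqrt2$. Integrating out the gauginos gives, to
leading order in $v$,
\begin{equation}\label{tree}
m^{\rm tree}_{kk}=-\frac{v_d^2\,G}{2}\,\frac{\mu_k^2}{\mu^2}\,,\qquad
G=\frac{g^2}{M_2}+\frac{g'^2}{M_1}\,.
\end{equation}
Equation~(\ref{zee}) is the result of Ref.~\cite{ck}. The other two
mechanisms go back to Hall and Suzuki~\cite{hs}. Our Eq.~(\ref{LR}) has the
normalization of Ref.~\cite{dkn}, which is twice that of Ref.~\cite{ck}.

\subsection*{At least three couplings are needed}

Without RPV couplings the theory conserves $L_e$, $L_\mu$ and $L_\tau$.
Each lepton number violating coupling, whether of type $\lambda$,
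$\lambda'$, $\mu_i$ or soft, imposes one linear condition on the
combinations $\sum_iw_iL_i$ that remain conserved. With at most two
couplings, some $w\neq0$ survives.

To all orders we then have $(w_i+w_j)\,m_{ij}=0$, and hence
$(w_i-w_j)\,h_{ij}=0$. If the $w_i$ are all equal, then $m=0$. If not, one
of them differs from both others. The corresponding flavor is then an
eigenvector of $h$ and does not oscillate. Both cases contradict the data.
(The fit of Ref.~\cite{ak} has two RPV couplings in a weak basis, but it
also uses three charged lepton mixing angles, which break these
symmetries.)

\subsection*{Which three}

The Zee diagram can mix all three flavors only if it fills two different
off-diagonal entries. By Eq.~(\ref{zee}), a set of three couplings does so
only if it consists of $\mu_k$ and two of $\lambda_{12k}$, $\lambda_{13k}$,
$\lambda_{23k}$. There are nine such sets. Let $(i,j,k)$ be a permutation of
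the families. Six of the sets have the form
\begin{equation}\label{sets}
\{\,\lambda_{ijk}\,,\ \lambda_{ikk}\,,\ \mu_k\,\}\,.
\end{equation}
For these, Eqs.~(\ref{LR}) and (\ref{tree}) are diagonal, so all the mixing
comes from the Zee diagram.

The sets (\ref{sets}) obey a selection rule that holds at any number of
loops. Let ${\bf e}_i$ denote one unit of $L_i$. The three RPV operators
carry the flavor charges ${\bf e}_i+{\bf e}_j-{\bf e}_k$, ${\bf e}_i$ and
${\bf e}_k$, which form a basis of $\mathbb Z^3$. The charge of each
neutrino bilinear has a unique expansion in this basis. Each entry of $m$ is
therefore a fixed monomial, times a power series in the squared moduli of
the three couplings:
\begin{equation}\label{rule}
\begin{gathered}
m_{kk}\propto\mu_k^2\,,\qquad m_{ii}\propto\lambda_{ikk}^2\,,\qquad
m_{ik}\propto\mu_k\lambda_{ikk}\,,\qquad m_{ij}\propto\mu_k\lambda_{ijk}\,,\\
m_{jk}\propto\mu_k^2\,\lambda_{ijk}\lambda_{ikk}^*\,,\qquad
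m_{jj}\propto\mu_k^2\,(\lambda_{ijk}\lambda_{ikk}^*)^2\,.
\end{gathered}
\end{equation}
Radiatively induced RPV terms respect the same symmetries, so they are
included. The entries $m_{jk}$ and $m_{jj}$ start at fourth and sixth order
in the small RPV couplings, whatever the superpartner masses. We neglect
them and find the following textures, named as in Refs.~\cite{fgm,kmno}.

\begin{center}
\begin{tabular}{cccll}
\hline
Zee boson & couplings & zeros & texture & status\\
\hline
$\tilde\mu_R$ & $\lambda_{132},\lambda_{232},\mu_2$ & $ee,\ e\mu$ & $A_1$ & allowed\\
$\tilde\tau_R$ & $\lambda_{123},\lambda_{233},\mu_3$ & $ee,\ e\tau$ & $A_2$ & allowed\\
$\tilde e_R$ & $\lambda_{231},\lambda_{131},\mu_1$ & $\mu\mu,\ e\mu$ & $B_3$ & $\sum m_a$ too large\\
$\tilde e_R$ & $\lambda_{231},\lambda_{121},\mu_1$ & $\tau\tau,\ e\tau$ & $B_4$ & $\sum m_a$ too large\\
$\tilde\tau_R$ & $\lambda_{123},\lambda_{133},\mu_3$ & $\mu\mu,\ \mu\tau$ & $D_1$ & excluded by oscillations\\
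$\tilde\mu_R$ & $\lambda_{132},\lambda_{122},\mu_2$ & $\tau\tau,\ \mu\tau$ & $D_2$ & excluded by oscillations\\
\hline
\end{tabular}
\end{center}

The last two rows are the sets of Ref.~\cite{ck} with $k=3$ and $k=2$. For
them, Eq.~(\ref{column}) gives $m_1/m_2=|U_{e1}U_{j2}|/|U_{e2}U_{j1}|$, with
$j=\mu$ and $j=\tau$ respectively. The $3\sigma$ ranges of
Ref.~\cite{nufit} bound this ratio from below by
\[
\frac{0.815\times0.484}{0.560\times0.495}\qquad\text{and}\qquad
\frac{0.815\times0.495}{0.560\times0.506}\,.
\]
Both exceed $1.4$, whereas $m_1<m_2$. The textures $B_3$ and $B_4$ need
$\sum m_a>0.17$~eV, while the 95\% CL limit in standard cosmology is
$0.113$~eV for normal and $0.145$~eV for inverted ordering~\cite{kmno}.

The remaining three sets are $\{\lambda_{ikk},\lambda_{jkk},\mu_k\}$. In
these the LR term also mixes flavors, so they are not pure Zee-mixing models.
We examine only $k=1$, which is the third set of Ref.~\cite{ck}. At one
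loop, Eq.~(\ref{LR}) gives $m_{\mu\mu}m_{\tau\tau}=m_{\mu\tau}^2$. The $ee$
cofactor of $m$ thus vanishes:
\[
U_{e1}^2\,m_2m_3+U_{e2}^2\,m_1m_3+U_{e3}^2\,m_1m_2=0\,.
\]
For normal ordering $m_2m_3$ is the largest of the three products. The
triangle inequality then requires $|U_{e1}|^2\le\frac12$, whereas
$|U_{e1}|^2\simeq0.68$. None of the original sets is therefore compatible
with normal ordering.

\section{The Smuon Scenario}

We now take the set $\{\lambda_{132},\lambda_{232},\mu_2\}$.
Equations~(\ref{zee})--(\ref{tree}) give the texture (\ref{A1}), with
\begin{align}
m_{e\tau}&=-\frac{f_H\tan\beta}{16\pi^2v_d}\;m_\mu\,(m_\tau^2-m_e^2)\,
\mu_2\lambda_{132}\,,\label{met}\\
m_{\mu\tau}&=-\frac{f_H\tan\beta}{16\pi^2v_d}\;m_\mu\,(m_\tau^2-m_\mu^2)\,
\mu_2\lambda_{232}\,,\label{mmt}\\
m_{\mu\mu}&=-\frac{v_d^2\,G}{2\mu^2}\;\mu_2^2\,,\\
m_{\tau\tau}&=\frac{X_\mu^*f_L}{8\pi^2}\;m_\mu^2\,\lambda_{232}^2\,.
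\label{mtt}
\end{align}
The two contributions that had to be suppressed in Ref.~\cite{ck} now
supply the two diagonal entries that the data require.

This matrix matches Eq.~(\ref{target}), up to a rephasing of the flavors, if
and only if
\begin{align}
R&=-\frac{16\pi^2\,G\,X_\mu^*\,f_L}
{\mu^2\tan^2\!\beta\;(y_\tau^2-y_\mu^2)^2f_H^2}\,,\label{c1}\\
|\mu_2|^2&=\frac{2|\mu|^2\,|m_{\mu\mu}|}{v_d^2\,|G|}\,,\label{c2}\\
|\lambda_{232}|^2&=\frac{8\pi^2\,|m_{\tau\tau}|}{m_\mu^2\,|X_\mu|\,f_L}\,,
\label{c3}\\
\left|\frac{\lambda_{132}}{\lambda_{232}}\right|&=
\left|\frac{m_{e\tau}}{m_{\mu\tau}}\right|
\frac{m_\tau^2-m_\mu^2}{m_\tau^2-m_e^2}=0.47\,.\label{c4}
\end{align}
Necessity follows by substitution. For sufficiency, Eqs.~(\ref{c2}) and
(\ref{c3}) fix the two diagonal moduli. Equation~(\ref{c1}) then fixes
$|m_{\mu\tau}|$ and the physical phase, and Eq.~(\ref{c4}) fixes
$|m_{e\tau}|$.

The RPV couplings cancel in Eq.~(\ref{c1}), which is the only condition on
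the superpartner spectrum. It is linear in $A_\mu^*$, so it can be solved
for any nonzero $R$. Equation~(\ref{c4}) shows that the two trilinear
couplings are of the same size. The ratio $m_\mu^2/m_\tau^2$ required in
Ref.~\cite{ck} does not appear, because both Zee entries now come from a
$\tau$ loop.

\subsection*{An explicit solution}

Let the right-handed smuon and the second Higgs doublet be light. Give the
gauginos and all other sleptons a mass $M_S\gtrsim|\mu|$. We choose
\begin{equation}\label{bench}
\tan\beta=10\,,\qquad M_R=1\ {\rm TeV}\,,\qquad
M_{H^\pm}=1.5\ {\rm TeV}\,,\qquad M_S=40\ {\rm TeV}\,,
\end{equation}
and use $g^2+g'^2=0.55$, $m_\tau=1.777$~GeV and $m_\mu=0.1057$~GeV. Then
\[
f_H=0.649\ {\rm TeV}^{-2},\quad f_L=4.61\times10^{-3}\ {\rm TeV}^{-2},\quad
G=0.01375\ {\rm TeV}^{-1},\quad y_\tau^2-y_\mu^2=0.01050\,.
\]
Equation~(\ref{c1}) becomes $R=(2.16\ {\rm TeV})(10\mu-A_\mu^*)/\mu^2$, and
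all four conditions are met by
\begin{equation}\label{sol}
\begin{gathered}
\mu=15.4\ {\rm TeV}\,,\qquad A_\mu=40\,i\ {\rm TeV}\,,\\
|\mu_2|=1.77\ {\rm GeV}\,,\qquad |\lambda_{232}|=0.0161\,,\qquad
|\lambda_{132}|=0.0076\,.
\end{gathered}
\end{equation}
As a check, Eq.~(\ref{mmt}) returns $|m_{\mu\tau}|=22.5$~meV. The
CP-conserving value $R=1.57$ is obtained with $A_\mu=0$ and $\mu=13.8$~TeV.

\subsection*{Dominance of the Zee diagram}

Other one-loop graphs, for example wino--slepton loops~\cite{dl}, also
contribute to the off-diagonal entries at order $\mu_2\lambda$. We estimate
them by power counting, using three facts.

First, each graph contains a factor $y_\mu$, because $m$ is invariant under
a rephasing of $E^c_2$. Second, at least one of its two Higgs VEVs is $v_d$.
To see this, set $v_d=0$. The light neutrinos then have no gaugino
component, so sneutrino tadpoles do not contribute at this order. The only
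positively charged two-component fermions with Yukawa couplings to them are
the $e^c_n$, which are now massless and unmixed. The charged fermion leaving
the $\lambda$ vertex therefore cannot flip chirality, and the graph
vanishes. Third, every graph other than the Zee diagram contains a heavy
line, and every graph with gauge vertices contains a gaugino.

The largest of these graphs are thus of order
$\mu_2\lambda\,y_\mu v_uv_d\,g^2/(16\pi^2|\mu|M_S)$ or smaller, up to
logarithms. The Zee term is
$\mu_2\lambda\,y_\mu v_uv_d\,y_\tau^2f_H/16\pi^2$. Their ratio $\varepsilon$
satisfies
\begin{equation}\label{eps}
\varepsilon=\frac{g^2}{y_\tau^2f_H|\mu|M_S}\,,\qquad
\varepsilon^2\simeq\frac{g^4}{16\pi^2(g^2+g'^2)}\;
\frac{|R|\tan\beta}{\ln(M_S^2/M_R^2)}\;\frac{M_S}{|\mu|}\,.
\end{equation}
The second form uses Eq.~(\ref{c1}) with $|X_\mu|\simeq|\mu|\tan\beta$. It
shows that fitting $R$ already makes $\varepsilon^2$ a loop factor, so Zee
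dominance needs no separate tuning at moderate $\tan\beta$ and $M_S/|\mu|$.
For Eq.~(\ref{sol}), $\varepsilon\simeq0.1$.

Threshold corrections of relative order $g^2\tan\beta/16\pi^2$, and running
between $M_S$ and $M_R$, are expected at a similar level. We have not
computed these subleading terms. By Eq.~(\ref{rule}), they change only the
four coefficients in Eqs.~(\ref{met})--(\ref{mtt}), and small changes of
these are absorbed by shifting the parameters in Eq.~(\ref{sol}). The zeros
are lifted only by terms with an extra factor
$|\lambda_{132}\lambda_{232}|\sim10^{-4}$. The sum rule (\ref{sumrule}) and
the neutrino spectrum are therefore much more accurate than the parameter
values.

\subsection*{Constraints and tests}

The Zee boson induces $\mu\to e\gamma$. The standard singlet
result~\cite{nebot} is
${\rm BR}=\alpha\,|(F^\dagger F)_{e\mu}|^2/(48\pi G_F^2M_R^4)$, where in our
case the Yukawa matrix is $F_{ij}=\lambda_{ij2}/2$. Hence
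\begin{equation}
{\rm BR}(\mu\to e\gamma)=
\frac{\alpha\,|\lambda_{132}\lambda_{232}|^2}{768\pi\,G_F^2M_R^4}
\simeq3\times10^{-16}\,,
\end{equation}
against the limit $1.5\times10^{-13}$~\cite{meg}. The Zee boson does not
mediate muon decay, which gave a limiting constraint in Ref.~\cite{ck}. It
changes the $\tau\to\mu\nu\bar\nu$ amplitude by the fraction
$|\lambda_{232}|^2/(4\sqrt2G_FM_R^2)\simeq4\times10^{-6}$, far below the
per-mille precision of universality tests. The phase of $A_\mu$ reaches the
electron dipole moment only at two loops, with a factor $y_\mu^2$.

The masses in Eq.~(\ref{bench}) lie outside the LHC exclusions of
Ref.~\cite{atlas}, which extend to $700$~GeV for sleptons and cover
$\tan\beta>21$ at $M_A=1.5$~TeV. Stronger limits would not close the
scenario. If all the new masses, including $\mu$ and $A_\mu$, are multiplied
by $s$, then $R$ and $\varepsilon$ are unchanged. The couplings $\lambda$
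grow only as $s^{1/2}$, and ${\rm BR}(\mu\to e\gamma)$ falls as $s^{-2}$.
Even $s=100$ leaves $\lambda<0.2$. Squark masses do not enter
Eqs.~(\ref{met})--(\ref{mtt}) and remain free to fit the Higgs mass. The
price of the scenario is the usual tuning of light scalar masses against
$M_S$.

The neutrino sector predicts normal ordering, the sum rule (\ref{sumrule}),
$\sum m_a\simeq67$~meV, and a vanishing effective mass for neutrinoless
double beta decay. These are shared by all models with the texture $A_1$.
What distinguishes this model is the decay of the smuon, which is the
lightest superpartner (see Ref.~\cite{decay} for earlier uses of such decays
to probe neutrino masses). The coupling $\lambda_{132}$ gives $e\nu_\tau$
and $\tau\nu_e$ with equal rates, and $\lambda_{232}$ gives $\mu\nu_\tau$
and $\tau\nu_\mu$ with equal rates. Decays through the mixing with $H^-$,
whose angle is about $10^{-6}$, are negligible. Equation~(\ref{c4}) then
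gives
\begin{equation}
{\rm BR}(\tilde\mu_R\to e\nu):{\rm BR}(\tilde\mu_R\to\mu\nu):
{\rm BR}(\tilde\mu_R\to\tau\nu)\simeq0.09:0.41:0.50\,.
\end{equation}
The value $\frac12$ is insensitive to the corrections of order
$\varepsilon$.

\subsection*{Alternative versions}

The stau set $\{\lambda_{123},\lambda_{233},\mu_3\}$ follows from
Eqs.~(\ref{met})--(\ref{c4}) by exchanging the flavors $\mu$ and $\tau$. Its
sum rule is $\cos\delta=2.895\cot\theta_{23}-1.960\tan\theta_{23}$. This
needs $s_{23}^2\ge0.493$ and gives, for example, $\delta=297^\circ$ at
$s_{23}^2=0.55$, within the $3\sigma$ range of Ref.~\cite{nufit}. The set is
less attractive than the smuon one. It requires
$|\lambda_{123}/\lambda_{233}|\sim10^2$. Its entry $m_{e\mu}$ also comes
from a muon loop, so Zee dominance there needs nearly degenerate
$\tilde e_L$ and $\tilde\mu_L$, for which the wino loops cancel by the
antisymmetry of $\lambda_{123}$.

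One may also replace $\mu_2$ by $\lambda_{233}$, which has the same flavor
charge, and use $\{\lambda_{132},\lambda_{232},\lambda_{233}\}$. The
left-handed sleptons then take the place of the second Higgs doublet, and
the zeros of Eq.~(\ref{A1}) are protected as before. Put
$D_k=X_k^*f(M_{L_k}^2,M_{R_k}^2)/16\pi^2$. Equation~(\ref{master}), summed
over smuons and staus, gives
\begin{equation}
\begin{gathered}
m_{\mu\mu}=2m_\tau^2D_\tau\lambda_{233}^2\,,\qquad
m_{\tau\tau}=2m_\mu^2D_\mu\lambda_{232}^2\,,\\
(m_{e\tau},\,m_{\mu\tau})=-m_\mu m_\tau(D_\mu+D_\tau)\,\lambda_{233}\,
(\lambda_{132},\,\lambda_{232})\,.
\end{gathered}
\end{equation}
Now $R=4D_\mu D_\tau/(D_\mu+D_\tau)^2$, and Eq.~(\ref{target}) is
reproduced for $D_\mu/D_\tau=0.70\,e^{71^\circ i}$. This version needs no
hierarchy among the superpartner masses, but it needs a large relative phase
between $X_\mu$ and $X_\tau$.

A slepton can thus be the Zee boson of a realistic model, with no field
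beyond the MSSM and with the smallest possible number of RPV couplings.
Present data favor the right-handed smuon for the role.

\begin{thebibliography}{99}

\bibitem{zee} A.~Zee, Phys. Lett. B {\bf 93}, 389 (1980);
L.~Wolfenstein, Nucl. Phys. B {\bf 175}, 93 (1980).

\bibitem{excl} Y.~Koide, Phys. Rev. D {\bf 64}, 077301 (2001);
P.H.~Frampton, M.C.~Oh and T.~Yoshikawa, Phys. Rev. D {\bf 65}, 073014
(2002); X.-G.~He, Eur. Phys. J. C {\bf 34}, 371 (2004).

\bibitem{nufit} I.~Esteban, M.C.~Gonzalez-Garcia, M.~Maltoni,
I.~Martinez-Soler, J.P.~Pinheiro and T.~Schwetz, arXiv:2612.27390,
Table~2 and Eq.~(2.4).

\bibitem{fgm} P.H.~Frampton, S.L.~Glashow and D.~Marfatia,
Phys. Lett. B {\bf 536}, 79 (2002).

\bibitem{xing} Z.-z.~Xing, Phys. Lett. B {\bf 530}, 159 (2002);
H.~Fritzsch, Z.-z.~Xing and S.~Zhou, JHEP {\bf 09}, 083 (2011).

\bibitem{kmno} H.~Kitagawa, C.~Miyao, S.~Nishimura and H.~Otsuka,
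arXiv:2607.08384, Sec.~2.2 and Tables~3--5.

\bibitem{ck} K.~Cheung and O.C.W.~Kong, hep-ph/0003276;
Phys. Rev. D {\bf 61}, 113012 (2000) [hep-ph/9912238].

\bibitem{kss} S.~Kanemura, T.~Shindou and H.~Sugiyama, arXiv:1508.05616.

\bibitem{ak} B.C.~Allanach and C.H.~Kom, JHEP {\bf 04}, 081 (2008).

\bibitem{six} G.~Bhattacharyya, H.~P\"as and D.~Pidt, arXiv:1109.6183;
M.~Hanussek and J.S.~Kim, arXiv:1205.0019.

\bibitem{dkn} H.K.~Dreiner, D.~K\"ohler and S.~Nangia, arXiv:2210.07253,
Sec.~IV.

\bibitem{dl} S.~Davidson and M.~Losada, JHEP {\bf 05}, 021 (2000);
Phys. Rev. D {\bf 65}, 075025 (2002).

\bibitem{svp} M.~Bisset, O.C.W.~Kong, C.~Macesanu and L.H.~Orr,
Phys. Lett. B {\bf 430}, 274 (1998).

\bibitem{hs} L.J.~Hall and M.~Suzuki, Nucl. Phys. B {\bf 231}, 419 (1984).

\bibitem{nebot} M.~Nebot, J.F.~Oliver, D.~Palao and A.~Santamaria,
Phys. Rev. D {\bf 77}, 093013 (2008).

\bibitem{meg} MEG~II Collaboration, arXiv:2504.15711.

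\bibitem{atlas} ATLAS Collaboration, Eur. Phys. J. C {\bf 80}, 123 (2020);
Phys. Rev. Lett. {\bf 125}, 051801 (2020).

\bibitem{decay} A.~Bartl, M.~Hirsch, T.~Kernreiter, W.~Porod and
J.W.F.~Valle, JHEP {\bf 11}, 005 (2003);
D.~Aristizabal Sierra and D.~Restrepo, JHEP {\bf 08}, 036 (2006).

\end{thebibliography}
\end{document}
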